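\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\df}{def}

\title{$2$-factors of sparse Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every sufficiently large $n$-vertex Hamiltonian graph of minimum degree at least $k\log^{600}n$ has a $2$-factor with exactly $k$ cycles. In place of Hamiltonicity, it is enough to assume a $2$-factor with at most $k$ cycles. This improves the bound $n^{1-\eps}$ of Espuny D\'iaz, Gir\~ao, Granet and Kronenberg, and it is optimal up to the polylogarithmic factor for every $k\geq2$. We also show that no condition independent of $n$ is sufficient: there are Hamiltonian graphs of minimum degree at least $\log n/\log\log n$ in which every $2$-factor is a Hamilton cycle.
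\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-factor} of a graph is a collection of vertex-disjoint cycles which cover all of its vertices. A $2$-factor with only one cycle is a \emph{Hamilton cycle}, and graphs which have one are \emph{Hamiltonian}. Dirac~\cite{Dirac} proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq3$ vertices. Brandt, Chen, Faudree, Gould and Lesniak~\cite{BCFGL} showed that, when $n\geq4k$, the same condition forces a $2$-factor with exactly $k$ cycles. The examples which make this bound tight are not Hamiltonian, so one may ask how far it can be lowered if a Hamilton cycle is given.

This question was raised by Faudree, Gould, Jacobson, Lesniak and Saito~\cite{FGJLS}, who obtained the bound $5n/12+2$ for $k=2$. For every fixed $k$, S\'ark\"ozy~\cite{Sar} reached $(1/2-\eps)n$ for some $\eps>0$, and DeBiasio, Ferrara and Morris~\cite{DFM} reached $(2/5+o(1))n$. The first sublinear bound is due to Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS}. The strongest result to date is that of Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK}: for every $\delta>0$ there is some small $\eps>0$ such that minimum degree $n^{1-\eps}$ suffices for all $k\leq n^{1-\delta}$, even if the graph is only known to have a $2$-factor with at most $k$ cycles. They asked for the best value of $\eps$ in terms of $\delta$.

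Our main result replaces the polynomial dependence on $n$ by a polylogarithmic one.

\begin{theorem}\label{thm:main}
There exists $n_0\in\mathbb{N}$ such that the following holds for all integers $n\geq n_0$ and $k\geq1$. Let $G$ be an $n$-vertex graph with $\delta(G)\geq k\log^{600}n$. If $G$ has a $2$-factor with at most $k$ cycles, then it has a $2$-factor with exactly $k$ cycles.
\end{theorem}

For $2\leq k\leq n/2$, there are $n$-vertex Hamiltonian graphs of minimum degree $k+1$ with no $2$-factor with exactly $k$ cycles~\cite[Proposition~4.1]{BJPS}. Thus Theorem~\ref{thm:main} is tight up to the polylogarithmic factor. In particular, it answers the question above: for $0<\delta<1$, the theorem of~\cite{EGGK} holds for every $\eps<\delta$ and fails for $\eps=\delta$.

For fixed $k$, it has been suggested that a constant minimum degree might already be enough (see~\cite{DFM,EGGK}). Our second result shows that this is false for every $k\geq2$.

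\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is an $n$-vertex Hamiltonian graph $G$ with $\delta(G)\geq\log n/\log\log n$ in which every $2$-factor is a Hamilton cycle. If $n$ is even, then $G$ can be taken to be bipartite.
\end{theorem}

Abreu, Aldred, Funk, Jackson, Labbate and Sheehan~\cite{AAFJLS} asked whether there are bipartite graphs of arbitrarily large minimum degree all of whose $2$-factors are isomorphic (see also the survey~\cite{LR}). Theorem~\ref{thm:lower} shows that there are. They also proved that a graph whose $2$-factors are all isomorphic has minimum degree $O(\log n)$, so Theorem~\ref{thm:lower} is best possible up to a factor of order $\log\log n$.

\section{Notation}

We write $[m]\coloneqq\{1,\ldots,m\}$, and $\log$ is the natural logarithm. Throughout, $n$ is sufficiently large, and we omit floors and ceilings where they play no role. A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

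For a graph $G$ and $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$, $G-S$ for the subgraph induced by $V(G)\setminus S$, and $N_G(S)$ for the set of vertices with a neighbour in $S$. The minimum degree of $G$ is $\delta(G)$.

Digraphs have no loops and at most one arc from one vertex to another. Their paths and cycles are directed, and cycles of length $2$ are allowed. For a digraph $D$, we write $e_D(A,B)$ for the number of arcs from $A$ to $B$, and $N_D^+(A)$ for the set of out-neighbours of vertices of $A$. We call $D$ an \emph{$(h,\Delta)$-expander} if it has at least two vertices, all its in- and out-degrees are at most $\Delta$, and
\[e_D(A,B)\geq h\min\{|A|,|B|\}\qquad\text{for every partition }V(D)=A\cup B.\]
In particular, all in- and out-degrees of such a digraph are at least $h$.

The group of permutations of $V$ is $\Sym(V)$, and products are read from left to right. For $U\subseteq V$, we regard $\Sym(U)$ as a subgroup of $\Sym(V)$. We identify each cycle of $D$ with the corresponding cyclic permutation. A permutation $\pi$ of $V(D)$ \emph{follows} $D$ if $(v,\pi(v))$ is an arc of $D$ whenever $\pi(v)\neq v$.

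Let $\cC$ be an oriented Hamilton cycle of $G$. Extending the terminology of~\cite{EGGK}, we say that $D$ is \emph{implanted} in $\cC$ if $\cC$ has pairwise disjoint edges $x_iu_i$, for $i\in V(D)$, such that $u_i$ is the successor of $x_i$ and $x_iu_j\in E(G)$ for every arc $(i,j)$ of $D$.

\section{Proof overview}

Suppose that $D$ is implanted in $\cC$ and that $\pi$ follows $D$. Replacing each edge $x_iu_i$ by $x_iu_{\pi(i)}$ gives a new $2$-factor, and the difficulty is to control its number of cycles. In~\cite{BJPS} this is done using blow-ups of alternating cycles, and in~\cite{EGGK} using copies of $C_4$. A graph of polylogarithmic degree need not contain either, so we use a much larger structure.

\subsection{Finding a Hamilton cycle with an implanted expander}

From~\cite{EGGK} we take the idea of first improving the Hamilton cycle by means of a lemma of Thomassen. This lemma implies that there is always some vertex whose neighbour on the cycle can be prescribed freely from a list (Corollary~\ref{cor:free}). We repeatedly take such a vertex, choose its neighbour at random, and protect the resulting edge. We have no control over which vertices are offered to us. Nevertheless, a potential function shows that, at some scale, the protected edges are concentrated on a small set, and the randomness then yields an implanted expander (Lemma~\ref{lem:implant}).

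\subsection{Routing permutations}

Next we choose random disjoint subpaths of the cycle, called \emph{strands}, each containing $L$ consecutive edges of the implanted expander, where $L$ is polylogarithmic. The $i$-th edges of the strands form the $i$-th \emph{layer}. Every layer is a random sample of the expander, and so is itself an expander (Lemma~\ref{lem:sample}). Switching edges within a layer permutes the strands, and the permutations arising from successive layers multiply.

We prove that \emph{every} permutation arises as such a product (Lemma~\ref{lem:route}). To do so, we show that each layer can bring the entropy of a random product closer to its maximum by a definite proportion. Once the strands can be reconnected arbitrarily, it is easy to obtain exactly $k$ cycles.

The last step is related to routing by matchings~\cite{ACG,Nen} and to the use of sorting networks to find Hamilton cycles in expanders~\cite{DMMPS}; see also~\cite{BJ} for Hamiltonicity of undirected sublinear expanders. Our proof does not use these results. Its ideas come instead from card shuffling, namely comparison with transpositions~\cite{DSC} and entropy contraction~\cite{Mor}.

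\section{Preliminaries}

\subsection{Concentration inequalities}

We use the following forms of the Chernoff bound. The first is in~\cite[Theorem~2.1]{JLR}, and the second is Markov's inequality applied to $2^\xi$.

\begin{lemma}\label{lem:chernoff}
If $\xi$ is a sum of independent Bernoulli random variables and $\nu\coloneqq\mathbb{E}[\xi]$, then $\mathbb{P}[\xi\leq\nu/2]\leq\mathrm{e}^{-\nu/8}$, and $\mathbb{P}[\xi\geq2\nu+s]\leq2^{-s}$ for all $s\geq0$.
\end{lemma}

We also need a special case of Janson's inequality~\cite[Theorem~2.14]{JLR}.

\begin{lemma}\label{lem:janson}
Let $J$ be a graph of maximum degree at most $\Delta$, and let $R$ be a $p$-random subset of $V(J)$, where $p\Delta\geq1$. If $\nu\coloneqq p^2|E(J)|$, then $\mathbb{P}[|E(J[R])|\leq\nu/2]\leq\mathrm{e}^{-\nu/(24p\Delta)}$.
\end{lemma}

\subsection{Thomassen's lemma}

We state Thomassen's result in the form used in~\cite{EGGK}.

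\begin{lemma}[{\cite[Theorem~2.2]{Tho97}}]\label{lem:thomassen}
Let $\cC$ be a Hamilton cycle of a graph $G$, and let $W$ be a non-empty set of vertices which is independent in $\cC$. Suppose that every vertex of $N_\cC(W)$ is joined to $W$ by an edge of $G$ not in $\cC$. Then $G$ has a Hamilton cycle $\cC'\neq\cC$ with $\cC'-W=\cC-W$.
\end{lemma}

The following consequence is in the spirit of Thomassen's argument for counting Hamilton cycles in bipartite graphs~\cite{Tho96}.

\begin{corollary}\label{cor:free}
Let $\cC$ be a Hamilton cycle of a graph $G$, and let $W$ be a non-empty set of vertices which is independent in $\cC$. Then there exists $x\in N_\cC(W)$ such that, for every $u\in W$ with $xu\in E(G)$, some Hamilton cycle $\cC'$ of $G$ contains $xu$ and satisfies $\cC'-W=\cC-W$.
\end{corollary}

\begin{proof}
Otherwise, each $x\in N_\cC(W)$ has a neighbour $u_x\in W$ for which no such cycle exists. In particular, $xu_x\notin E(\cC)$. Apply Lemma~\ref{lem:thomassen} to the graph formed by $\cC$ and the edges $xu_x$. The new cycle must use one of these edges, a contradiction.
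\end{proof}

\subsection{Directed expanders}

\begin{lemma}\label{lem:exp}
Let $D$ be an $(h,\Delta)$-expander on at most $n$ vertices, where $h>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $t<h$ and every vertex has at most $t$ out-neighbours and at most $t$ in-neighbours in $Z\subseteq V(D)$, then $D-Z$ is an $(h-t,\Delta)$-expander.
\item There is a path of length at most $3(\Delta/h)\log n$ from any vertex of $D$ to any other.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), every vertex has an out-neighbour outside $Z$, so at least two vertices remain. Let $A\cup B$ be a partition of $V(D)\setminus Z$. If $|A|\leq|B|$, then at least $h|A|$ arcs leave $A$ in $D$, and at most $t|A|$ of them end in $Z$. If $|B|\leq|A|$, consider the arcs entering $B$ instead.

For (ii), an out-ball or in-ball which contains at most half of the vertices grows by a factor of at least $1+h/\Delta\geq2^{h/\Delta}$ in one step. Hence all such balls of radius $\lfloor(\Delta/h)\log_2n\rfloor$ contain more than half of the vertices, and any two of them meet.
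\end{proof}

\subsection{Entropy}

Let $|V|\leq n$, and let $\mu$ and $\nu$ be probability distributions on $\Sym(V)$. We write $H(\mu)$ for the entropy of $\mu$ and $\KL(\mu\|\nu)$ for the relative entropy. The squared Hellinger distance is
\[\rho(\mu,\nu)\coloneqq\sum_g\bigl(\sqrt{\mu(g)}-\sqrt{\nu(g)}\bigr)^2.\]
Recall that $H$ is concave, $\rho$ is jointly convex, and $\sqrt\rho$ is a metric. If $\sigma$ has law $\mu$, then $\mu g$ denotes the law of $\sigma g$. For $U\subseteq V$, we let $\mu^U$ be the average of $\mu g$ over $g\in\Sym(U)$. We let $M(\mu,U)$ be the maximum of $\rho(\mu,\mu\tau)$ over all transpositions $\tau\in\Sym(U)$, or $0$ if there are none.

\begin{lemma}\label{lem:entropy}
The following hold for every distribution $\mu$ on $\Sym(V)$.
\begin{enumerate}[label=\rm(\roman*)]
\item For all $g\in\Sym(V)$, we have $H(\frac12\mu+\frac12\mu g)-H(\mu)\geq\frac14\rho(\mu,\mu g)$.
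\item For all $U'\subseteq U\subseteq V$, we have $H(\mu^U)-H(\mu^{U'})\leq4|U\setminus U'|\,M(\mu,U)\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq t\leq n$, we have
\[(\sqrt t-1)^2\leq t\log t-t+1\leq4(\sqrt t-1)^2\log n.\]
The first inequality follows from $\log\sqrt t\geq1-1/\sqrt t$. For the second, bound the middle term by $(t-1)^2$ if $t\leq4$ and by $t\log n$ otherwise. It follows that
\begin{equation}\label{eq:KL}
\rho(\nu',\nu)\leq\KL(\nu'\|\nu)\leq4\rho(\nu',\nu)\log n\qquad\text{whenever }\nu'\leq n\nu\text{ pointwise}.
\end{equation}

For (i), set $\nu\coloneqq\frac12\mu+\frac12\mu g$. Then $H(\nu)-H(\mu)=\frac12\KL(\mu\|\nu)+\frac12\KL(\mu g\|\nu)$. By \eqref{eq:KL} and the triangle inequality for $\sqrt\rho$, this is at least $\frac14\rho(\mu,\mu g)$.

For (ii), we remove one element at a time, so we may assume that $U'=U\setminus\{v\}$. Let $\nu$ be the average of $\mu(v\,w)$ over $w\in U$, where $(v\,v)$ is the identity. Then $\mu^U=\nu^{U'}$, so $\mu^{U'}\leq n\mu^U$. By convexity,
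\[\rho(\mu^{U'},\mu^U)\leq\rho(\mu,\nu)\leq M(\mu,U).\]
Moreover, $\mu^U$ is constant on each coset $g\Sym(U)$, and gives it the same mass as $\mu^{U'}$ does. Thus $H(\mu^U)-H(\mu^{U'})=\KL(\mu^{U'}\|\mu^U)$, and we conclude by \eqref{eq:KL}.
\end{proof}

\section{Proofs}

Sections~\ref{sec:implant}--\ref{sec:route} establish the three lemmas described in the overview, and Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:lower}, in Section~\ref{sec:lower}, can be read on its own. From now on, we set
\[\gamma\coloneqq\log^{-6}n.\]

\subsection{Finding a Hamilton cycle with an implanted expander}\label{sec:implant}

Here and in Section~\ref{sec:sample}, we reduce the size of a union bound by describing a set through a small sample of it. This idea goes back to Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:implant}
Let $d\geq\log^{10}n$, and let $\cC$ be a Hamilton cycle of an $n$-vertex graph $G$. Let $S$ be a set of vertices at pairwise distance at least $3$ on $\cC$, and suppose that every vertex of $G$ has at least $d$ neighbours in $S$. Then $G$ has an oriented Hamilton cycle $\cC'$ with $\cC'-S=\cC-S$ in which a $(4\gamma d,4d)$-expander is implanted, with all the vertices $u_i$ in $S$.
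\end{lemma}

\begin{proof}
Let $X\coloneqq N_\cC(S)$. In any Hamilton cycle $\cC'$ with $\cC'-S=\cC-S$, the set $S$ is independent, its neighbourhood is $X$, and each vertex of $X$ has exactly one neighbour in $S$. For each $x\in X$, fix a list $\Lambda(x)\subseteq S$ of exactly $d$ neighbours of $x$ in $G$.

We run a random process which maintains a Hamilton cycle and a set $W\subseteq S$, starting from $\cC$ and $S$. Let $\beta\coloneqq(4\log n)/d$. At any time, define
\[\omega(x)\coloneqq(1+\beta)^{|\Lambda(x)\setminus W|},\qquad\Phi\coloneqq\sum_{x\in X}\omega(x),\qquad w(u)\coloneqq\sum_{x\in X:\,u\in\Lambda(x)}\omega(x).\]
The process stops as soon as $\Phi\geq2n$.

Suppose that $\Phi<2n$. Since $(1+\beta)^{d/2}\geq n^{4/3}$, every list has at least $d/2$ vertices in $W$. We perform the following \emph{step}. Let $x$ be a vertex given by Corollary~\ref{cor:free} for the current cycle and $W$. The \emph{level} $\lfloor\log_2w(u)\rfloor$ of a vertex $u\in\Lambda(x)$ takes at most $2\log n$ values. Hence there is a set $O\subseteq\Lambda(x)\cap W$ of at least $d/(4\log n)$ vertices of the same level, which we call the level of the step. Choose $u\in O$ uniformly at random. Pass to a Hamilton cycle which contains $xu$ and agrees with the current one outside $W$, and then remove $u$ from $W$.

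The edge $xu$ stays in all later cycles, and neither $x$ nor $u$ is selected again. As $W$ shrinks at every step, the process stops. Let $\cC'$ be the final cycle.

A step increases $\Phi$ by $\beta w(u)$, so the final value of $\Phi$ is at most $3n$. The total increase is at least $n$. Thus, for some level $j$, the number $m$ of steps of level $j$ satisfies $m\beta2^{j+1}\geq n/(2\log n)$, that is, $m2^j\geq nd/(16\log^2n)$. Denote the data of these steps by $(x_i,O_i,u_i)$ for $i\in[m]$, and let $T\coloneqq\bigcup_iO_i$. At the end of the process, $w(u)\geq2^j$ for all $u\in T$, while $\sum_{u\in S}w(u)=d\Phi\leq3nd$. Since also $2^j\leq2n$, we obtain
\begin{equation}\label{eq:dense}
m\geq\frac{d}{32\log^2n}\qquad\text{and}\qquad|T|\leq48m\log^2n.
\end{equation}

We now describe what we need from the randomness. For a sequence $Y=(y_1,\ldots,y_f)$ of vertices of $X$ and $u\in S$, let $\phi_Y(u)$ be the largest $s$ with $u\in\Lambda(y_s)$, or $0$ if there is none. For each $Y$, fix in advance an ordering of $S$ along which $\phi_Y$ is non-decreasing. A step is \emph{$Y$-low} if its vertex $u$ is among the first $2^{-24}|O|$ vertices of its set $O$ in this ordering.

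\begin{claim}\label{cl:low}
With positive probability, for every sequence $Y$ of length at most $m/\log n$, fewer than $m/8$ of the steps of level $j$ are $Y$-low.
\end{claim}

\begin{claimproof}
Fix a level $j'$, an integer $m'\geq d/(32\log^2n)$ and a sequence $Y$. Given the history and its set $O$, a step is $Y$-low with probability at most $2^{-24}$. So the probability that at least $m'/8$ of the first $m'$ steps of level $j'$ are $Y$-low is at most $2^{m'}2^{-3m'}=4^{-m'}$. There are at most $2\mathrm{e}^{m'}$ sequences of length at most $m'/\log n$. The sum of $2(\mathrm{e}/4)^{m'}$ over all $j'$ and $m'$ is $o(1)$, and the claim follows from \eqref{eq:dense}.
\end{claimproof}

Fix such an outcome. Let $D_0$ be the digraph on $[m]$ with an arc $(i,i')$ whenever $i\neq i'$ and $u_{i'}\in\Lambda(x_i)$. Its out-degrees are at most $d$, so at most $m/4$ of its vertices have in-degree more than $4d$. Orient $\cC'$ so that $u_i$ is the successor of $x_i$ for at least half of the indices $i$. We obtain $I\subseteq[m]$ with $|I|\geq m/4$ such that $D_0[I]$ is implanted in $\cC'$ and has all in- and out-degrees at most $4d$.

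\begin{claim}\label{cl:back}
For every linear order $\prec$ on $I$, more than $dm/(100\log^4n)$ arcs of $D_0[I]$ go backwards.
\end{claim}

\begin{claimproof}
Let $q\coloneqq(\log^4n)/d$, and suppose that there are $b\leq m/(100q)$ backward arcs. Let $I_0$ be a $q$-random subset of $I$. For $i\in I$ and $u\in O_i$, call the pair $(i,u)$ \emph{covered} if $u\in\Lambda(x_{i'})$ for some $i'\in I_0$ with $i'\succeq i$.

For fixed $u\in T$, the expected number of uncovered pairs $(i,u)$ is at most $\sum_{s\geq1}(1-q)^s\leq1/q$. If $b_i$ backward arcs end at $i$, then $(i,u_i)$ is covered with probability at most $q(1+b_i)$. By Markov's inequality, we can therefore fix $I_0$ such that
\begin{itemize}
\item $|I_0|\leq4qm\leq m/\log n$,
\item at most $4|T|/q$ pairs are uncovered, and
\item at most $4q(m+b)\leq m/25+o(m)$ of the pairs $(i,u_i)$ are covered.
\end{itemize}
Let $Y$ list the vertices $x_i$ with $i\in I_0$ in the order $\prec$. The pair $(i,u)$ is uncovered precisely when $\phi_Y(u)\leq|\{i'\in I_0:i'\prec i\}|$. So the vertices $u$ with $(i,u)$ uncovered form an initial segment of $O_i$ in the ordering associated with $Y$. By \eqref{eq:dense}, the number of $i\in I$ for which this segment has more than $2^{-24}|O_i|$ vertices is at most
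\[\frac{4|T|}{q}\cdot\frac{2^{26}\log n}{d}=O\Bigl(\frac{m}{\log n}\Bigr).\]
For every other $i\in I$ with $(i,u_i)$ uncovered, the corresponding step is $Y$-low. This gives at least $m/4-m/25-o(m)\geq m/8$ such steps, contradicting Claim~\ref{cl:low}.
\end{claimproof}

Finally, suppose that no induced subdigraph of $D_0[I]$ is a $(4\gamma d,4d)$-expander. Then every subset of $I$ with at least two elements has a partition $A\cup B$ with $e_{D_0}(A,B)<4\gamma d\min\{|A|,|B|\}$. Order $I$ by splitting it recursively in this way, always placing $B$ before $A$. Each element lies in the smaller part at most $\log_2n$ times. Hence at most $4\gamma dm\log_2n$ arcs go backwards, which contradicts Claim~\ref{cl:back}.
\end{proof}

\subsection{Sampling an expander}\label{sec:sample}

Statements of the following kind are known for undirected graphs (see, e.g.,~\cite{BJ,CHS}). We give a proof of the directed version that we need.

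\begin{lemma}\label{lem:sample}
Let $D$ be a $(\gamma\Delta,\Delta)$-expander on at most $n$ vertices. Let $R$ be a $p$-random subset of $V(D)$, where $\Delta'\coloneqq p\Delta\geq\log^{30}n$. With probability at least $1-1/n$, the digraph $D[R]$ is a $(\Delta'\log^{-25}n,3\Delta')$-expander.
\end{lemma}

\begin{proof}
We first show that, with probability at least $1-1/n$, both $D$ and its reverse have the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item Every vertex has between $\gamma\Delta'/2$ and $3\Delta'$ out-neighbours in $R$.
\item For every non-empty $F\subseteq V(D)$, the set $B\coloneqq N_D^+(F)$ satisfies
\[e_D(R\cap B,R\setminus B)\geq\tfrac14\gamma\Delta'\min\{|R\cap B|,|R\setminus B|\}-75\Delta'|F|\log n.\]
\end{enumerate}
Property (a) follows from Lemma~\ref{lem:chernoff}. For (b), fix $F$, let $f\coloneqq|F|$, and let $Y$ be the smaller of $B$ and $V(D)\setminus B$. Set $\nu\coloneqq p^2e_D(B,V(D)\setminus B)$, so that $\nu\geq\gamma\Delta'p|Y|$. By Lemmas~\ref{lem:chernoff} and~\ref{lem:janson}, each of the inequalities
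\[|R\cap Y|\leq2p|Y|+10f\log n\qquad\text{and}\qquad e_D(R\cap B,R\setminus B)\geq\nu/2-72\Delta'f\log n\]
fails with probability at most $n^{-6f}$. (The second is trivial unless $\nu\geq144\Delta'f\log n$.) Together they give the inequality in (b), and a union bound over the at most $n^f$ sets of each size $f$ completes this part.

Now fix $R$ with these properties, and set $\theta\coloneqq\gamma^2/10^4$, so that $\theta^2\geq\log^{-25}n$. By symmetry, it suffices to rule out a set $A\subseteq R$ of size $a\leq|R|/2$ with $e_D(A,R\setminus A)<\theta^2\Delta'a$.

Given such a set, let $F$ be a $q$-random subset of $A$, where $q\coloneqq1/(\theta\Delta')$, and let $B\coloneqq N_D^+(F)$. A vertex with $t$ in-neighbours in $A$ lies in $B$ with probability at most $qt$. It lies outside $B$ with probability $(1-q)^t$, and $t(1-q)^t\leq1/q$. By Markov's inequality, we can therefore fix $F$ such that
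\begin{equation}\label{eq:finger}
|F|\leq\frac{4a}{\theta\Delta'},\qquad|(R\cap B)\setminus A|\leq4\theta a,\qquad e_D(A,A\setminus B)\leq4\theta\Delta'a.
\end{equation}
By (a), we have $e_D(A,A\cap B)\geq(\gamma/2-\theta^2-4\theta)\Delta'a\geq\gamma\Delta'a/3$. Applying (a) to the reverse of $D$ gives $|A\cap B|\geq\gamma a/9$; in particular, $F\neq\varnothing$. Also, $|R\setminus B|\geq a-4\theta a\geq\gamma a/9$. Thus (b) yields
\[e_D(R\cap B,R\setminus B)\geq\frac{\gamma^2\Delta'a}{36}-\frac{300a\log n}{\theta}\geq\frac{\gamma^2\Delta'a}{40}.\]
However, each of these arcs starts in $(R\cap B)\setminus A$, or goes from $A$ to $A\setminus B$, or goes from $A$ to $R\setminus A$. By (a) and \eqref{eq:finger}, there are at most $(12\theta+4\theta+\theta^2)\Delta'a<\gamma^2\Delta'a/40$ such arcs, a contradiction.
\end{proof}

\subsection{Routing permutations}\label{sec:route}

\begin{lemma}\label{lem:route}
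Let $0<\alpha\leq1$ and $K\coloneqq(50\log n)/\alpha$, and suppose that $\alpha\Delta\geq100K$ and $L\geq2K^9$. Let $D_1,\ldots,D_L$ be $(\alpha\Delta,\Delta)$-expanders on a common set $V$ of $N\leq n$ vertices. Then every permutation of $V$ can be written as $\pi_1\cdots\pi_L$, where $\pi_i$ follows $D_i$ for each $i\in[L]$.
\end{lemma}

\begin{proof}
Call a cycle \emph{short} if its length is at most $3K$. We begin by showing that short cycles generate transpositions efficiently. The way we find an even cycle is taken from Seymour and Thomassen~\cite{ST}.

\begin{claim}\label{cl:word}
Let $D$ be an $(\alpha\Delta/8,\Delta)$-expander on at most $n$ vertices. Then every transposition of $V(D)$ is a product of at most $40K^2$ short cycles of $D$ and their inverses.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:exp}, after deleting any set of at most $6K$ vertices, there is still a path of length at most $K-1$ from any remaining vertex to any other. Fix three vertices $a,b,c$, and greedily join each of the six ordered pairs of them by such a path. We make these paths internally disjoint from each other and from $\{a,b,c\}$. They form five short cycles: three which visit two of $a,b,c$, and two which visit all three. Each path is used exactly twice, so one of the five cycles, say $Z$, has even length and is thus an odd permutation. Moreover, two of the cycles meet only in $a$, so their commutator is a $3$-cycle.

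Given distinct vertices $v,v',y,z$, take a path of length less than $K$ from $v$ to $v'$ in $D-\{y,z\}$. Each of its arcs lies on a short cycle of $D-\{y,z\}$. The product of these cycles maps $v$ to $v'$ and fixes $y$ and $z$. Moving one vertex at a time, we can therefore map any ordered triple to any disjoint one with at most $3K$ short cycles, and to any ordered triple at all with at most $6K$. By conjugation, every $3$-cycle is a product of at most $12K+4\leq13K$ short cycles and inverses.

If $\tau$ is a transposition, then $\tau Z^{-1}$ is even and moves at most $3K+2$ points, so it is a product of at most $3K$ $3$-cycles. Hence $39K^2+1$ factors suffice for $\tau$.
\end{claimproof}

For a distribution $\mu$ on $\Sym(V)$, define its \emph{deficit} as $\df(\mu)\coloneqq\log N!-H(\mu)$. The proof of the next claim uses the standard technique of expander pruning (see, e.g.,~\cite{BGS}).

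\begin{claim}\label{cl:contract}
Let $D$ be an $(\alpha\Delta,\Delta)$-expander on $V$, and let $\sigma\in\Sym(V)$ be random with law $\mu$. Then there is a random permutation $\pi$, which is independent of $\sigma$ and always follows $D$, such that the law of $\sigma\pi$ has deficit at most $(1-K^{-8})\df(\mu)$.
\end{claim}

\begin{claimproof}
Let $r\coloneqq\lceil N/K^2\rceil$. We construct sets $V=U_0\supseteq\dots\supseteq U_r=\varnothing$ and distributions $\mu=\mu_0,\ldots,\mu_r$ such that $D[U_t]$ is an $(\alpha\Delta/8,\Delta)$-expander for all $t<r$, and
\begin{equation}\label{eq:prune}
|V\setminus U_t|\leq K^2t\qquad\text{for all }t\leq r.
\end{equation}

Given $U_t$ and $\mu_t$ with $t<r$, set $M_t\coloneqq M(\mu_t,U_t)$. The function $g\mapsto\sqrt{\rho(\mu_t,\mu_tg)}$ is subadditive and takes the same value at $g$ and $g^{-1}$. By Claim~\ref{cl:word}, some short cycle $Z_t$ of $D[U_t]$ therefore satisfies $\rho(\mu_t,\mu_tZ_t)\geq M_t/(40K^2)^2$. Let $\mu_{t+1}\coloneqq\frac12\mu_t+\frac12\mu_tZ_t$. By Lemma~\ref{lem:entropy}(i),
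\begin{equation}\label{eq:gain}
M_t\leq6400K^4\bigl(H(\mu_{t+1})-H(\mu_t)\bigr).
\end{equation}
If $t+1<r$, we obtain $U_{t+1}$ by \emph{pruning} $U_t\setminus V(Z_t)$: while the current set has a partition $A\cup B$ with $e_D(A,B)<\alpha\Delta\min\{|A|,|B|\}/8$, we remove the smaller part.

Let us check that few vertices are pruned. At any point, let $z$ be the number of vertices on the cycles removed so far, so that $z\leq3K(r-1)\leq\alpha N/48$. Let $P^+$ and $P^-$ be the unions of all parts removed so far in the roles of $A$ and $B$, respectively. We show by induction that $|P^+|+|P^-|\leq8z/\alpha$.

If this holds before a part is removed, then afterwards $|P^+|+|P^-|\leq N/6+N/2=2N/3$. By symmetry, assume that $|P^+|\geq|P^-|$. At least $\alpha\Delta|P^+|/2$ arcs leave $P^+$, and at most $\Delta z$ of them end on a removed cycle. Each of the others was counted by $e_D(A,B)$ when the first of its two ends was removed. Hence
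\[\tfrac12\alpha\Delta|P^+|\leq\Delta z+\tfrac18\alpha\Delta(|P^+|+|P^-|)\leq\Delta z+\tfrac14\alpha\Delta|P^+|.\]
Thus $|P^+|\leq4z/\alpha$, which completes the induction. For $t<r$, we conclude that $|V\setminus U_t|$ is at most $9z/\alpha\leq\min\{K^2t,N/5\}$. So $|U_t|\geq2$, the digraph $D[U_t]$ is an expander as required, and \eqref{eq:prune} holds. For $t=r$, \eqref{eq:prune} holds by the choice of $r$.

Since $Z_t$ commutes with $\Sym(U_{t+1})$, the convexity of $\rho$ gives $M_0\geq M_1\geq\dots\geq M_{r-1}$. For the same reason, the concavity of $H$ gives $H(\mu_{t+1}^{U_{t+1}})\geq H(\mu_t^{U_{t+1}})$. Note that $\mu_0^{U_0}$ is uniform and $\mu_r^{U_r}=\mu_r$. Using Lemma~\ref{lem:entropy}(ii), we obtain
\[\df(\mu_r)=\sum_{t<r}\Bigl(H(\mu_t^{U_t})-H(\mu_{t+1}^{U_{t+1}})\Bigr)\leq4\log n\sum_{t<r}|U_t\setminus U_{t+1}|\,M_t\leq4K^2\log n\sum_{t<r}M_t.\]
The last inequality is summation by parts, using \eqref{eq:prune} and the monotonicity of $M_t$. By \eqref{eq:gain} and since $K\geq50\log n$, it follows that $\df(\mu_r)\leq512K^7(\df(\mu)-\df(\mu_r))$. Therefore, $\df(\mu_r)\leq(1-K^{-8})\df(\mu)$.

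Let $\pi$ be the product of a $\frac12$-random subset of $\{Z_0,\ldots,Z_{r-1}\}$. These cycles are vertex-disjoint, so $\pi$ follows $D$, and $\sigma\pi$ has law $\mu_r$.
\end{claimproof}

Start from the identity, whose law has deficit at most $n\log n$, and apply Claim~\ref{cl:contract} to $D_1,\ldots,D_{L/2}$ in turn. The resulting distribution has deficit at most $\mathrm{e}^{-K}n\log n<\log2$. Hence the set $\Pi$ of all products $\pi_1\cdots\pi_{L/2}$, with $\pi_i$ following $D_i$, has more than $N!/2$ elements. The same holds for the set $\Pi'$ of products $\pi_{L/2+1}\cdots\pi_L$. So, for every $g\in\Sym(V)$, the sets $\Pi$ and $g(\Pi')^{-1}$ intersect, which means that $g\in\Pi\Pi'$.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in~\cite{EGGK}, we begin by merging the given cycles with auxiliary edges. Suppose that the given $2$-factor has $\ell\leq k$ cycles, and delete an edge $a_ib_i$ from the $i$-th cycle for each $i\in[\ell]$. Adding $E_+\coloneqq\{b_ia_{i+1}:i\in[\ell]\}$, with indices modulo $\ell$, gives a Hamilton cycle $\cC$ of $G\cup E_+$.

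Orient $\cC$, and mark each vertex independently with probability $1/2$. Let $S$ consist of the marked vertices whose next two vertices on $\cC$ are unmarked, except for the ends of edges of $E_+$. The vertices of $S$ are at pairwise distance at least $3$ on $\cC$. Every vertex of $G$ has at least $(\delta(G)-2k)/5$ neighbours which are not ends of edges of $E_+$ and are at pairwise distance at least $3$ on $\cC$. These lie in $S$ independently with probability $1/8$. By Lemma~\ref{lem:chernoff}, we can thus fix $S$ so that every vertex has at least $d\coloneqq k\log^{590}n$ neighbours in $S$.

Apply Lemma~\ref{lem:implant} to $G\cup E_+$. We obtain a Hamilton cycle $\cC'$ with $\cC'-S=\cC-S$ and a $(\gamma\Delta,\Delta)$-expander $D$ implanted in $\cC'$, where $\Delta\coloneqq4d$. Label $V(D)$ by $\mathbb{Z}_m$ according to the order of the edges $x_iu_i$ along $\cC'$. All edges incident to $S$ belong to $G$, and $E_+\subseteq E(\cC')$. Replacing $E_+$ in $\cC'$ by $\{a_ib_i:i\in[\ell]\}$ gives a $2$-factor $\cF$ of $G$. Each cycle of $\cF$ contains some edge $a_ib_i$, so $\cF$ has at most $k$ cycles.

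We now choose the strands. Set
\[L\coloneqq\log^{240}n,\qquad p\coloneqq\log^{-266}n,\qquad\Delta'\coloneqq p\Delta,\qquad h\coloneqq\Delta'\log^{-25}n=4k\log^{299}n,\]
and note that $m\geq\gamma\Delta>5L$. For $i\in[L]$, let $D^{(i)}$ be the copy of $D$ on $\mathbb{Z}_m$ in which $(a,b)$ is an arc if and only if $(a+i,b+i)$ is an arc of $D$. Let $R$ be a $p$-random subset of $\mathbb{Z}_m$. By Lemma~\ref{lem:sample}, with probability $1-o(1)$, every $D^{(i)}[R]$ is an $(h,3\Delta')$-expander.

Call $a\in\mathbb{Z}_m$ \emph{crowded} if $a\in R$ and another element of $R$ is within cyclic distance $L$ of $a$. This event has probability at most $2Lp^2$. Greedily partition $\mathbb{Z}_m$ into at most $5L$ classes whose elements are at pairwise distance more than $2L$. Within a class, these events are independent, so we may apply Lemma~\ref{lem:chernoff} to each class with $s=10\log n$. With probability $1-o(1)$, every in- or out-neighbourhood in every $D^{(i)}$ then contains at most
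\[4Lp^2\Delta+50L\log n\leq h/4\]
crowded elements. Fix $R$ with this property and with every $D^{(i)}[R]$ an $(h,3\Delta')$-expander.

For each $a\in R$ which is not crowded, let the \emph{strand} $P_a$ be the subpath of $\cC'$ from $x_{a+1}$ to $u_{a+L}$. The strands are vertex-disjoint, so at most $k$ of them contain an edge of $E_+$. Let $V$ be the set of indices of the other strands, which are all subpaths of $\cF$. By Lemma~\ref{lem:exp}(i), each $D_i\coloneqq D^{(i)}[V]$ is an $(h/2,3\Delta')$-expander. In particular, $|V|\geq h/2\geq2k$. Lemma~\ref{lem:route} applies to $D_1,\ldots,D_L$, with $3\Delta'$ in place of $\Delta$, $\alpha=\frac16\log^{-25}n$ and $K=300\log^{26}n$.

Given $g\in\Sym(V)$, write $g=\pi_1\cdots\pi_L$ with $\pi_i$ following $D_i$. For all $a\in V$ and $i\in[L]$, replace the edge $x_{a+i}u_{a+i}$ of $\cF$ by $x_{a+i}u_{\pi_i(a)+i}$. The result is a $2$-factor of $G$. In it, the strands have been replaced by disjoint paths which cover the same vertices and join $x_{a+1}$ to $u_{g(a)+L}$ for each $a\in V$. Its number of cycles depends only on $g$, and we denote it by $c(g)$. We have $c(\mathrm{id})\leq k$.

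For $a\in V$, call $x_{a+1}$ an \emph{entrance} and $u_{a+L}$ an \emph{exit}. Deleting the edges and inner vertices of these strands from $\cF$ leaves $|V|$ paths, and possibly some cycles. The paths pair up the entrances and exits, and as many of them join two entrances as join two exits. Choose $g^*$ so that every path joining an entrance to an exit is closed into a cycle, and the other paths are closed into cycles in pairs. Then $c(g^*)\geq|V|/2\geq k$.

Multiplying $g$ by a transposition exchanges the ends of two paths, and so changes $c(g)$ by at most one. Passing from the identity to $g^*$ by transpositions, we find some $g$ with $c(g)=k$.
\end{proof}

\subsection{Graphs in which every $2$-factor is a Hamilton cycle}\label{sec:lower}

Our construction raises the degrees by one at a time. In this respect it is modelled on Thomassen's digraphs of large out-degree without even cycles~\cite{Tho85}.

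\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A \emph{frame} is a graph $J$ together with a set $S\subseteq V(J)$ such that $J-S$ is a disjoint union of $|S|$ paths, each with at least three vertices. We refer to the \emph{ends} and \emph{inner vertices} of these paths. A $2$-factor of $J$ has $|V(J)|$ edges, at most $2|S|$ of which meet $S$, while $J-S$ has exactly $|V(J)|-2|S|$ edges. Therefore,
\begin{equation}\label{eq:frame}
\text{every $2$-factor of a frame contains all edges of $J-S$.}
\end{equation}
Call a frame \emph{good} if it is Hamiltonian and all its $2$-factors are Hamilton cycles.

Let $d\coloneqq\lceil\log n/\log\log n\rceil$. Given a frame and an end $x$ whose set of neighbours in $S$ is $Q$, we \emph{expand} $x$ as follows. Add a new cycle
\[w_1a_1c_1b_1\,w_2a_2c_2b_2\cdots w_da_dc_db_d\,w_1,\]
and put $w_1,\ldots,w_d$ into $S$. Delete the edges between $x$ and $Q$. Join $x$ to every $w_j$, and join every $a_j$ and $b_j$ to all of $Q$. The result is a frame, with new paths $a_jc_jb_j$. In it, $x$ has $d$ neighbours in $S$, each of the $2d$ new ends has $|Q|+1$, and the other ends keep their neighbours. Expansion preserves bipartiteness: put each $a_j$ and $b_j$ in the class of $x$, and each $w_j$ and $c_j$ in the other class.

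Expansion also preserves goodness. Indeed, consider a $2$-factor of the new frame. By \eqref{eq:frame}, it contains exactly one edge $xw_i$. The only neighbours of $w_j$ are $x$, $a_j$ and $b_{j-1}$, with indices modulo $d$. So the $2$-factor contains all of the new cycle except for one edge at $w_i$. It therefore contains a path from $x$, through all the new vertices, to some $v\in Q$. Replacing this path by the edge $xv$ gives a $2$-factor of the old frame with the same number of cycles. Conversely, by \eqref{eq:frame}, a Hamilton cycle of the old frame uses an edge $xv$ with $v\in Q$, and this edge can be replaced by such a path.

Start with a cycle of length $10$, where $S$ consists of two antipodal vertices. This is a good bipartite frame. It has four ends, two in each class, and each has one neighbour in $S$. For $r=1,\ldots,d-1$, expand all $4(2d)^{r-1}$ ends which have exactly $r$ neighbours in $S$. We obtain a good bipartite frame in which every end has at least $d$ neighbours in $S$. After the first round, each class already contains at least $d$ vertices of $S$ and at least $d$ inner vertices. The final number of vertices is even and equals
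\[10+8\sum_{r=1}^{d-1}(2d)^r\leq8(2d)^d\leq n.\]

Subdivide an edge of $J-S$ until there are exactly $n$ vertices. By \eqref{eq:frame}, the frame remains good, and it remains bipartite if $n$ is even. If $n$ is odd, join every inner vertex to all of $S$. If $n$ is even, join every inner vertex to all vertices of $S$ in the opposite class. By \eqref{eq:frame}, none of these edges lies in a $2$-factor. The resulting graph is thus a good frame of minimum degree at least $d$.
\end{proof}

\section{Concluding remarks}

For $2\leq k\leq n/2$, let $f(n,k)$ be the least integer such that every $n$-vertex Hamiltonian graph of minimum degree at least $f(n,k)$ has a $2$-factor with exactly $k$ cycles. For large $n$, Theorems~\ref{thm:main} and~\ref{thm:lower} and the example from~\cite{BJPS} give
\[\max\Bigl\{k+1,\frac{\log n}{\log\log n}\Bigr\}<f(n,k)\leq\lceil k\log^{600}n\rceil.\]
Hence $f(n,k)=(\log n)^{\Theta(1)}$ for every fixed $k\geq2$, and $f(n,k)=k^{1+o(1)}$ whenever $\log k/\log\log n\to\infty$.

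These bounds do not determine the order of magnitude of $f(n,k)$. We have not tried to optimise the exponent $600$. However, our argument loses several logarithmic factors in finding the expander and several more in routing through it, so new ideas seem necessary for the following.

\begin{problem}
Is $f(n,k)=O(k+\log n)$?
\end{problem}

For $k=2$, there is some evidence in favour of this. Minimum degree $2\lfloor\log_2n\rfloor+4$ forces two non-isomorphic $2$-factors in a Hamiltonian graph~\cite{AAFJLS}, and hence a $2$-factor with at least two cycles. Even for this weaker conclusion, we do not know whether the factor $\log\log n$ in Theorem~\ref{thm:lower} can be removed.

Finally, the graphs in Theorem~\ref{thm:lower} are very far from regular, which leaves the following question open.

\begin{problem}
Given $k$, is there an $r_0$ such that, for all $r\geq r_0$, every $r$-regular Hamiltonian graph has a $2$-factor with exactly $k$ cycles?
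\end{problem}

\end{document}
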